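\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}

\title{Reduction techniques for multiple exercise problems with general refraction periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when optimal multiple stopping with independent, identically distributed refraction periods reduces to one ordinary stopping problem with the same payoff. For more than one exercise right, this is possible for every strong Markov process if and only if the number of rights is infinite and the renewal function of the refraction periods is concave. The ordinary problem then concerns a subordinated process, and its value gives the original value through an explicit formula. This extends a result of Christensen and Lempa, which required exponential periods and a resolvent representation of the value. For L\'evy processes and a class of payoffs containing calls and puts, a second reduction applies to every refraction law and every number of rights. It gives the exercise threshold of the perpetual swing option with infinitely many rights in closed form.
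\end{abstract}

\maketitle

\section{Introduction}

An agent observes a strong Markov process $X$ and holds $N$ exercise rights, where $N$ may be infinite. Using a right at time $t$ yields $e^{-rt}g(X_t)$ and blocks further exercise for a refraction period. The periods $U_1,U_2,\dots$ are independent and identically distributed, and independent of $X$. We ask when the maximal expected total payoff $V^N$ can be found from one ordinary stopping problem.

The usual method is a recursion through $N$ stopping problems, each with a payoff built from the value of the preceding one. It is developed for deterministic periods in \cite{CT,CD}, for random periods in \cite{CIJ}, and for exponential periods in \cite[Theorem 5.1]{CL}; see \cite{Ano} for recent work with finite maturity. For L\'evy processes, the recursion is used in \cite{LYZ,LZ} to prove the optimality of threshold rules, and the thresholds are again determined recursively.

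Christensen and Lempa \cite[Proposition 3.2]{CL} found that the recursion can be avoided when $N=\infty$ and $U_i\sim\Exp(\lambda)$. Let $\hat V$ be the value of the single stopping problem with a continuous payoff $g$ and discount rate $r+\lambda$. Suppose that this problem has an optimal stopping time and that $\hat V=R_{r+\lambda}\sigma$ for a function $\sigma\ge0$ with $R_r\sigma<\infty$, where $R$ is the resolvent. They show that then $V^\infty=R_r\sigma$, and that repeating the single stopping rule is optimal. The representation of $\hat V$ can fail for simple payoffs, and they regard a similar construction for other refraction laws as seemingly impossible.

The contributions of this paper are as follows. First, we prove a reduction whenever the renewal function of the periods is concave, which includes all laws with decreasing failure rate. For every lower semicontinuous $g\ge0$, and without any representation, integrability or existence assumption, Theorem \ref{thm:main} gives
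\[
V^\infty(x)=\sum_{n\ge0}\E_x\left\{e^{-r(U_1+\dots+U_n)}\hat V(X_{U_1+\dots+U_n})\right\}.
\]
Here $\hat V$ is the value of stopping $X$ once, at a time in the range of an explicit subordinator. Second, this is the whole range of validity: the reduction fails for every other refraction law, and for every finite $N\ge2$ (Theorem \ref{thm:class}). For a given Feller process we also obtain a necessary and sufficient condition (Theorem \ref{thm:feller}). Third, for L\'evy processes and a class of monotone payoffs, a change of payoff turns the whole recursion into one stopping problem for a random walk. This holds for all $N$ and all refraction laws, including deterministic ones, and solves the case $N=\infty$ explicitly (Theorem \ref{thm:levy}).

Section \ref{sec:setting} sets up the problem. Section \ref{sec:infinite} treats infinitely many rights, and Section \ref{sec:examples} gives examples. Finitely many rights are considered in Section \ref{sec:finite}, and L\'evy processes in Section \ref{sec:levy}. Section \ref{sec:swing} applies the results to swing options, including the rate at which the thresholds converge as $N\to\infty$.

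\section{The multiple stopping problem}\label{sec:setting}

Let $X$ be a standard Markov process in the sense of \cite{BG}, with filtration $\mathbb F$ and Borel transition function, on a locally compact separable metric space $E$. Functions vanish at the cemetery $\Delta$, and $X_\infty=\Delta$. Fix $r>0$ and a lower semicontinuous payoff $g:E\to[0,\infty)$.

Let $U,U_1,U_2,\dots$ be independent of each other and of $\mathbb F$, with common law $\mu$ on $(0,\infty)$. Write
\[
\bar\mu(t)=\Pb(U>t),\qquad q=\E e^{-rU}<1,\qquad m=\sum_{n\ge0}\mu^{*n}.
\]
We call $t\mapsto m([0,t])$, $t\ge0$, the \emph{renewal function}.

A \emph{strategy} is a sequence $(\tau_i)$ with $\tau_{i+1}\ge\tau_i+U_i$, where $\tau_i$ is a stopping time of $\mathbb F$ enlarged by $U_1,\dots,U_{i-1}$. The strong Markov property survives these independent enlargements. For $1\le N\le\infty$, set
\[
V^N(x)=\sup_{(\tau_i)}\E_x\Big\{\sum_{i=1}^Ne^{-r\tau_i}g(X_{\tau_i})\Big\}\in[0,\infty],
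\]
and let $V^0=0$. Our class of strategies contains the one in \cite{CIJ,CL}. The strategies constructed below belong to that smaller class, so the values agree. We use the convention $\tau_0=U_0=0$.

With $T_tf(x)=\E_x\{e^{-rt}f(X_t)\}$, define the commuting operators
\[
R_r=\int_0^\infty T_t\,dt,\quad Q=\int T_t\,\mu(dt),\quad G=\int_0^\infty\bar\mu(t)T_t\,dt,\quad M=\sum_{n\ge0}Q^n=\int T_t\,m(dt).
\]
Thus $Gf(x)=\E_x\int_0^Ue^{-rt}f(X_t)dt$. Splitting the time axis at $U$ gives $R_r=G+QR_r$, so on bounded functions
\begin{equation}\label{eq:factor}
G=R_r(I-Q),\qquad R_r=MG=GM.
\end{equation}

Throughout, excessive means $r$-excessive. If $v$ is excessive, then so is $Qv$, the path $t\mapsto v(X_t)$ is almost surely right-continuous, and $\E_x\{e^{-r\tau}v(X_\tau)\}$ is non-increasing in the stopping time $\tau$.

Put $H^N=g+QV^{N-1}$, with $\infty-1=\infty$, and call $S^N=\{V^N=H^N\}$ the \emph{exercise region}. We need the recursion of \cite{CIJ,CL} without growth conditions.

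\begin{lemma}\label{lem:dpp}
For finite $N$ we have $V^N(x)=\sup_\tau\E_x\{e^{-r\tau}H^N(X_\tau)\}$. Moreover $V^N\uparrow V^\infty$, and all these functions are Borel and excessive.
\end{lemma}

\begin{proof}
Let $\mathcal Vf$ be the single stopping value for the payoff $f$, and let $\mathcal V_kf$ be the value when stopping is restricted to $\{j2^{-k}:0\le j\le k2^k\}$. Suppose that $f\ge0$ is Borel and that $f(X_t)$ is almost surely lower semicontinuous from the right. Dynkin's theorem \cite[Chapter 3]{Sh} states that then $\mathcal Vf$ is excessive and $\mathcal V_kf\uparrow\mathcal Vf$.

Starting from zero, define $v^n=\mathcal V(g+Qv^{n-1})$ and $v^n_k=\mathcal V_k(g+Qv_k^{n-1})$. By induction, $v^n$ is excessive and $v_k^n\uparrow v^n$. Each grid problem has an optimal Borel rule. Starting each such rule at the end of the preceding refraction period gives a strategy with payoff $v_k^N$, so $V^N\ge v^N$. Conversely, every strategy satisfies
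\[
\E_x\{e^{-r\tau_i}v^{N-i+1}(X_{\tau_i})\}\ge\E_x\{e^{-r\tau_i}g(X_{\tau_i})\}+\E_x\{e^{-r\tau_{i+1}}v^{N-i}(X_{\tau_{i+1}})\},
\]
because $\tau_{i+1}\ge\tau_i+U_i$. Summing over $i$ gives $V^N\le v^N$. The assertions on $V^\infty$ follow by monotone convergence.
\end{proof}

\subsection{Ordinary stopping problems}
An \emph{ordinary problem} consists, for each $x\in E$, of a filtered probability space satisfying the usual conditions and two right-continuous adapted processes. These are a state $Y$ in $E\cup\{\Delta\}$ with $Y_0=x$ and a discount factor $D$ in $[0,1]$ with $D_0=1$. With $Y_\infty=\Delta$, its value is
\[
\hat V(x)=\sup_\rho\E_x\{D_\rho g(Y_\rho)\},
\]
where $\rho$ runs through the stopping times.

We call the problem with $N$ rights \emph{reducible} if there is an ordinary problem, not depending on $g$, such that $S^N=\{\hat V=g\}$ for every bounded continuous $g\ge0$. No relation between $Y$ and $X$ is required. Our negative results use only that $\hat V\ge g$ and that $g\mapsto\hat V$ is monotone and subadditive.

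\section{The infinite stopping problem}\label{sec:infinite}

We begin with a verification lemma that holds for every refraction law.

\begin{lemma}\label{lem:verif}
Let $f\ge0$ be bounded and Borel.
\begin{itemize}
\item[(i)] Every strategy satisfies $\E_x\sum_ie^{-r\tau_i}Gf(X_{\tau_i})\le R_rf(x)$.
\item[(ii)] If $g\ge Gf$ on $\{f>0\}$, then $V^\infty\ge R_rf$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $U_i$ is independent of $(X,\tau_i)$, the strong Markov property gives
\begin{equation}\label{eq:busy}
\E_x\sum_ie^{-r\tau_i}Gf(X_{\tau_i})=\E_x\sum_i\int_{\tau_i}^{\tau_i+U_i}e^{-rt}f(X_t)\,dt.
\end{equation}
The intervals $[\tau_i,\tau_i+U_i)$ are disjoint, which proves (i).

For (ii), take a compact set $C\subseteq\{f>0\}$ and let $\tau_i=\inf\{t\ge\tau_{i-1}+U_{i-1}:X_t\in C\}$. Every exercise takes place in $C$, where $g\ge G(f\one_C)$, and the intervals cover $\{t:X_t\in C\}$. Thus \eqref{eq:busy}, applied to $f\one_C$, gives $V^\infty(x)\ge R_r(f\one_C)(x)$. Now use the inner regularity of the finite measure $R_r(x,\cdot)$.
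\end{proof}

\subsection{Ordinary problems with potential operator $G$}
We say that an ordinary problem \emph{has potential operator $G$} if two conditions hold. First, $\hat T_sf(x)=\E_x\{D_sf(Y_s)\}$ is a semigroup of Borel kernels with $\hat T_s1\le e^{-cs}$ for some $c>0$. Second,
\begin{equation}\label{eq:potential}
\E_x\{D_\rho Gf(Y_\rho)\}=\E_x\int_\rho^\infty D_sf(Y_s)\,ds
\end{equation}
for all stopping times $\rho$ and all bounded Borel $f\ge0$.

The value of such a problem need not have the form $Gf$. However, the classical penalty method (see \cite{BeL}) approximates it by functions of this form, and this is enough.

\begin{proposition}\label{prop:transfer}
If an ordinary problem has potential operator $G$, then $V^\infty=M\hat V=\hat V+QV^\infty$. Moreover, $\E_x\{D_\rho\hat V(Y_\rho)\}$ is non-increasing in the stopping time $\rho$.
\end{proposition}

\begin{proof}
Replacing $g$ by $g\wedge k$ and using monotone convergence, we may assume that $g$ is bounded. Let $\hat R_n=\int_0^\infty e^{-ns}\hat T_s\,ds$. By \eqref{eq:potential} with $\rho=0$, we have $\hat R_0=G$.

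The map $w\mapsto n\hat R_n(g\vee w)$ is a contraction, with constant $n/(n+c)$, on the bounded non-negative Borel functions. Let $w_n$ be its fixed point and put $f_n=n(g-w_n)^+$. Then $w_n=\hat R_n(f_n+nw_n)$. Applying $I+nG$ and the resolvent equation $(I+nG)\hat R_n=G$, we get
\[
w_n=Gf_n.
\]
Also,
\[
w_n(x)\ge n\hat R_ng(x)=\int_0^\infty e^{-s}\E_x\{D_{s/n}g(Y_{s/n})\}\,ds.
\]
Right-continuity, lower semicontinuity and Fatou's lemma therefore give $\liminf_nw_n\ge g$. A second use of Fatou's lemma, together with \eqref{eq:potential} and Lemma \ref{lem:verif}(i), yields
\begin{equation}\label{eq:upper}
\hat V\le\liminf_nw_n,\qquad V^\infty\le\liminf_nR_rf_n.
\end{equation}

On $\{f_n>0\}$ we have $g>Gf_n$, so $V^\infty\ge R_rf_n$ by Lemma \ref{lem:verif}(ii). Similarly, let $\rho$ be the first entry time of $Y$ into a compact set $C\subseteq\{f_n>0\}$. By \eqref{eq:potential},
\[
\hat V(x)\ge\E_x\{D_\rho G(f_n\one_C)(Y_\rho)\}=G(f_n\one_C)(x),
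\]
and inner regularity gives $\hat V\ge w_n$.

With \eqref{eq:upper}, this shows that $w_n\to\hat V$ boundedly and that $R_rf_n\to V^\infty$. Since $R_rf_n=Mw_n$ and $M$ is a bounded kernel, $V^\infty=M\hat V$. The second identity follows from $M=I+QM$. The monotonicity in $\rho$ holds for each $w_n$ by \eqref{eq:potential} and passes to the limit.
\end{proof}

\subsection{Reduction for concave renewal functions}
In this subsection the renewal function is concave. Then $m(dt)=\delta_0(dt)+\ell(t)dt$, where $\ell$ is non-increasing, right-continuous and integrable near zero. Define a measure $\Pi$ on $(0,\infty]$ by $\Pi((t,\infty])=\ell(t)$. Let $Z$ be a subordinator, independent of $X$, with drift one and L\'evy measure $\Pi$; a jump of infinite size kills it. Its Laplace exponent is
\[
\phi(z)=z+\int(1-e^{-zt})\,\Pi(dt)=z\int e^{-zt}m(dt)=\frac{z}{1-\E e^{-zU}}.
\]
Hence $1/\phi(z)=\int_0^\infty e^{-zt}\bar\mu(t)dt$, that is,
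\begin{equation}\label{eq:occupation}
\int_0^\infty\Pb(Z_s\in dt)\,ds=\bar\mu(t)\,dt\quad\text{on }[0,\infty).
\end{equation}
Thus $Z$ is a special subordinator. In the potential theory of such subordinators, factorizations like \eqref{eq:factor} were used by Song and Vondra\v cek \cite{SV}.

A possibly killed subordinator with drift one has a continuous potential density, and the value of this density at $t$ is the probability of visiting $t$; see \cite[Theorem 5.9]{Kyp}. Since $\bar\mu$ is right-continuous, we obtain
\begin{equation}\label{eq:creep}
\Pb(Z_s=t\text{ for some }s)=\bar\mu(t),\qquad t\ge0.
\end{equation}
In the language of \cite{Ki}, the range of $Z$ is a regenerative phenomenon with $p$-function $\bar\mu$. We consider the ordinary problem
\begin{equation}\label{eq:ordinary}
\hat V(x)=\sup_\rho\E_x\{e^{-rZ_\rho}g(X_{Z_\rho})\},
\end{equation}
with the usual augmentation of the filtration generated by $(Z_s,X_{Z_s})_{s\ge0}$.

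The next lemma compares exercise rules in the two problems along a fixed path of $X$.

\begin{lemma}\label{lem:path}
Let $\Gamma\subseteq[0,\infty)$ be a non-random set that contains the limits of its decreasing sequences. Put $t_0=0$ and $t_i=\inf\{t\in\Gamma:t\ge t_{i-1}+U_{i-1}\}$. For $a\ge0$, let $\zeta_a$ be the first point of $\Gamma$ visited by $a+Z$, with $\zeta_a=\infty$ if there is none. Then, as measures on $[0,\infty)$,
\[
\sum_{i\ge1}\Pb(t_i\in\cdot)=\int\Pb(\zeta_a\in\cdot)\,m(da).
\]
\end{lemma}

\begin{proof}
Call the two measures $\alpha$ and $\beta$. Both are carried by $\Gamma$ and give mass at most $m([0,t])$ to $[0,t]$.

Fix $t\in\Gamma$. Exactly one interval $[t_i,t_i+U_i)$ contains $t$, and $U_i$ is independent of $t_i$. Hence $\int_{[0,t]}\bar\mu(t-s)\alpha(ds)=1$. For $a\le t$, the process $a+Z$ cannot visit $t$ before it enters $\Gamma$. The strong Markov property and \eqref{eq:creep} therefore give
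\[
\bar\mu(t-a)=\E\{\bar\mu(t-\zeta_a);\,\zeta_a\le t\}.
\]
Integrate against $m$ and use the renewal identity $\int_{[0,t]}\bar\mu(t-a)m(da)=1$. This gives $\int_{[0,t]}\bar\mu(t-s)\beta(ds)=1$ as well.

Let $F(t)=(\alpha-\beta)([0,t])$, with $F=0$ on $(-\infty,0)$. Subtracting the two identities shows that $F(t)=\E F(t-U)$ for $t\in\Gamma$. Since both measures are carried by $\Gamma$, every value $F(s)$ is zero or a limit of values $F(s')$ with $s'\in\Gamma\cap[0,s]$. Consequently, $F^*(t)=\sup_{s\le t}|F(s)|$ satisfies $F^*(t)\le\E F^*(t-U)$ for every $t$. Iteration gives $F^*(t)\le F^*(t)\Pb(U_1+\dots+U_n\le t)$, and the right-hand side tends to zero.
\end{proof}

\begin{theorem}\label{thm:main}
Assume that the renewal function is concave, and let $\hat V$ be given by \eqref{eq:ordinary}.
\begin{itemize}
\item[(i)] For every lower semicontinuous $g\ge0$ we have $V^\infty=M\hat V$, as an identity in $[0,\infty]$.
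\item[(ii)] If $V^\infty$ is finite, then $S^\infty=\{\hat V=g\}$. In particular, the infinite problem is reducible.
\item[(iii)] Suppose that $V^\infty$ is finite, that $g$ is continuous, and that \eqref{eq:ordinary} has an optimal stopping time for each $x$. Then an optimal strategy is
\[
\tau_i=\inf\{t\ge\tau_{i-1}+U_{i-1}:\hat V(X_t)=g(X_t)\},\qquad i\ge1.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $Y_s=X_{Z_s}$ and $D_s=e^{-rZ_s}\le e^{-rs}$. Then $\hat T_s=\E T_{Z_s}$ is the subordinate semigroup, and $\int_0^\infty\hat T_s\,ds=G$ by \eqref{eq:occupation}. For bounded Borel $f\ge0$, the Markov property shows that
\[
D_sGf(Y_s)+\int_0^sD_af(Y_a)\,da,\qquad s\ge0,
\]
is a bounded martingale. It is right-continuous, because $Gf=R_rf-R_rQf$ is a difference of bounded excessive functions and $Z$ is increasing and right-continuous. Optional stopping gives \eqref{eq:potential}. Parts (i) and (ii) now follow from Proposition \ref{prop:transfer}.

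For (iii), note that $g$ and $\hat V=V^\infty-QV^\infty$ are right-continuous along the paths of $X$. Hence $\Gamma=\{t:X_t\in S^\infty\}$ almost surely contains the limits of its decreasing sequences. In particular, the first entry time $\rho^*$ of $Y$ into $S^\infty$ satisfies $Y_{\rho^*}\in S^\infty$ on $\{\rho^*<\infty\}$.

Let $\rho$ be optimal at $x$, and set it equal to $\infty$ on $\{Y_\rho=\Delta\}$. By Proposition \ref{prop:transfer},
\[
\hat V(x)=\E_x\{D_\rho g(Y_\rho)\}\le\E_x\{D_\rho\hat V(Y_\rho)\}\le\hat V(x)<\infty.
\]
Thus $Y_\rho\in S^\infty$ on $\{\rho<\infty\}$, and so $\rho^*\le\rho$. The same proposition gives $\E_x\{D_{\rho^*}\hat V(Y_{\rho^*})\}\ge\hat V(x)$, so $\rho^*$ is optimal for every $x$.

Finally, condition on $X$, apply Lemma \ref{lem:path}, and use the Markov property of $X$ at time $a$:
\[
\E_x\sum_ie^{-r\tau_i}g(X_{\tau_i})=\int\E_x\{e^{-r\zeta_a}g(X_{\zeta_a})\}\,m(da)=\int T_a\hat V(x)\,m(da)=V^\infty(x).\qedhere
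\]
\end{proof}

\subsection{On the necessity of the conditions}
Let $\mu$ be arbitrary again. We use the following form of Hunt's theorem; see \cite{Hu} and \cite[Chapter X]{Me}. Let $G$ be a positive bounded operator on $C_0(E)$ with dense range. Suppose that, for all $c\ge0$ and all non-negative $f_1,f_2\in C_0(E)$, the inequality $Gf_1\le c+Gf_2$ holds everywhere once it holds on $\{f_1>0\}$. Then $G=\int_0^\infty\hat T_s\,ds$ for a sub-Markovian Feller semigroup $(\hat T_s)$.

\begin{theorem}\label{thm:feller}
For a conservative Feller process $X$ and any refraction law, the following are equivalent.
\begin{itemize}
\item[(a)] The infinite problem is reducible.
\item[(b)] For bounded continuous $f_1,f_2\ge0$, if $Gf_1\le Gf_2$ on $\{f_1>0\}$, then $Gf_1\le Gf_2$ on $E$.
\item[(c)] $G=\int_0^\infty\hat T_s\,ds$ for a sub-Markovian Feller semigroup $(\hat T_s)$.
\end{itemize}
In this case $V^\infty=M\hat V$, where $\hat V$ is the undiscounted stopping value for the Feller process in (c).
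\end{theorem}

\begin{proof}
Assume (a), and let $f_1,f_2$ satisfy the premise of (b). The payoffs $g_j=Gf_j$ are bounded and continuous. By Lemma \ref{lem:verif}, the infinite problem with payoff $g_j$ has value $R_rf_j=g_j+QR_rf_j$. Its exercise region is therefore $E$, so the ordinary value for $g_j$ is $g_j$.

By monotonicity, the ordinary value for $g=g_1\wedge g_2$ is $g$. For this payoff we thus have $S^\infty=E$, that is, $g=(I-Q)V^\infty$. On the other hand, $g\le Gf_1$ with equality on $\{f_1>0\}$, so $V^\infty=R_rf_1$ by Lemma \ref{lem:verif}. Hence $g=Gf_1$, which proves (b).

Assume (b). Since $I-Q$ is invertible on $C_0(E)$, the operator $G$ has the same dense range as $R_r$. The function $G1=(1-q)/r$ is constant, so the constant in Hunt's condition can be absorbed into $f_2$. Hunt's theorem gives (c).

Assume (c). Let $Y$ be the associated Feller process and let $D=1$. The strong Markov property gives \eqref{eq:potential}. With $c=(1-q)/r$, we have $c\hat T_s1=\hat T_sG1=\int_s^\infty\hat T_a1\,da$, so $\hat T_s1=e^{-s/c}$. Proposition \ref{prop:transfer} gives the formula for $V^\infty$ and (a).
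\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that the renewal function is not concave, and let $W$ be a Wiener process. For all sufficiently small $\varepsilon\ge0$, the infinite problem for $X_t=x+t+\varepsilon W_t$ is not reducible.
\end{proposition}

\begin{proof}
The renewal function is right-continuous and not concave, so its second distributional derivative on $(0,\infty)$ fails to be non-positive. Hence there is a non-negative $\varphi\in C_c^\infty((0,\infty))$ with $-\int\varphi'\,dm>0$. Extend $\varphi$ by zero to $\R$, and put
\[
\chi(x)=e^{rx}\varphi(x),\qquad f_\varepsilon=M\big(r\chi-\chi'-\tfrac12\varepsilon^2\chi''\big),
\]
where $M$ belongs to the process with parameter $\varepsilon$. Then $f_\varepsilon\in C_0(\R)$, and $Gf_\varepsilon=\chi$ by \eqref{eq:factor}. By dominated convergence, as $\varepsilon\to0$,
\[
f_\varepsilon(0)\to f_0(0)=\int e^{-rt}(r\chi-\chi')(t)\,m(dt)=-\int\varphi'\,dm>0.
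\]
If the problem is reducible, however, Theorem \ref{thm:feller}(c) gives
\[
f_\varepsilon(0)=\lim_{s\downarrow0}\frac{\chi(0)-\hat T_s\chi(0)}{s}\le0,
\]
because $\chi\ge0$ and $\chi(0)=0$.
\end{proof}

\section{Examples of the reduction}\label{sec:examples}

\subsection{Exponential periods}
If $U\sim\Exp(\lambda)$, then $\ell=\lambda$, $G=R_{r+\lambda}$ and $M=I+\lambda R_r$. The subordinator is a pure drift killed at rate $\lambda$, and Theorem \ref{thm:main} reads
\begin{equation}\label{eq:exp}
V^\infty=\hat V+\lambda R_r\hat V,\qquad\hat V(x)=\sup_\tau\E_x\{e^{-(r+\lambda)\tau}g(X_\tau)\}.
\end{equation}
When $\hat V=R_{r+\lambda}\sigma$, the resolvent equation turns \eqref{eq:exp} into the formula $V^\infty=R_r\sigma$ of \cite{CL}.

Such a function $\sigma$ need not exist. Take a geometric Brownian motion with drift less than $r$, and let $x^\beta$ be its increasing $(r+\lambda)$-harmonic function. Consider the capped call $g(x)=(x\wedge L-K)^+$ with $K<L<K\beta/(\beta-1)$. Then $\hat V(x)=(L-K)\min\{(x/L)^\beta,1\}$ has a corner at $L$, whereas every finite resolvent of a non-negative function is continuously differentiable. Theorem \ref{thm:main} still applies and gives $S^\infty=[L,\infty)$.

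\subsection{Periods with decreasing failure rate}
If $\bar\mu$ is log-convex, then the renewal function is concave \cite{Br}; the converse is false \cite{Yu}. Theorem \ref{thm:main} therefore covers all mixtures of exponential laws. These include gamma and Weibull laws with shape at most one, and the Pareto laws $\bar\mu(t)=(1+t)^{-p}$, even with infinite mean. Deterministic periods and Erlang periods with at least two phases fall under Proposition \ref{prop:necessary} instead.

For a concrete case, let $\bar\mu(t)=pe^{-\lambda_1t}+(1-p)e^{-\lambda_2t}$ and $\eta=p\lambda_2+(1-p)\lambda_1$. Then $\phi(z)=(z+\lambda_1)(z+\lambda_2)/(z+\eta)$. Thus $Z$ is killed at rate $\lambda_1\lambda_2/\eta$ and makes $\Exp(\eta)$ jumps at rate $p(1-p)(\lambda_1-\lambda_2)^2/\eta$.

\section{The finite stopping problem}\label{sec:finite}

For finitely many rights, no refraction law allows a general reduction. This completes the classification.

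\begin{theorem}\label{thm:class}
Fix $r>0$, a refraction law $\mu$ and $2\le N\le\infty$. The problem with $N$ rights is reducible for every standard process $X$ if and only if $N=\infty$ and the renewal function is concave.
\end{theorem}

\begin{proof}
The case $N=\infty$ is Theorem \ref{thm:main} together with Proposition \ref{prop:necessary}. Let $N$ be finite and take $X_t=x+t$. Put $\delta=1/(2N)$. Choose $\varepsilon>0$ and $L>2\varepsilon$ with $m([0,2\varepsilon])\le1+\delta/2$ and $\bar\mu(L)\le\delta^2$. With $\Lambda(x)=(1-|x|/\varepsilon)^+$, define
\[
g_j(x)=e^{rx}\big(\delta\Lambda(x)+\Lambda(x-jL)\big),\qquad j=1,\dots,N.
\]

We claim that $0\in S^N$ for each payoff $g_j$. By Lemma \ref{lem:dpp}, it suffices to show that $e^{-rt}H^N(t)\le H^N(0)$ for $t\ge0$. This holds on $[0,\varepsilon]$, where both $e^{-rt}g_j(t)$ and $e^{-rt}QV^{N-1}(t)$ are non-increasing. After time $\varepsilon$, only exercises in an interval of length $2\varepsilon$ pay anything, and each has present value at most one. Hence, for $t>\varepsilon$,
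\[
e^{-rt}H^N(t)\le e^{-rt}V^N(t)\le m([0,2\varepsilon])\le1+\delta/2.
\]
Exercising at $0$ and, if possible, at $jL$ shows that $H^N(0)\ge\delta+1-\bar\mu(L)\ge1+\delta/2$. This proves the claim.

If the problem were reducible, subadditivity of the ordinary value would give $0\in S^N$ for the payoff $g=g_1+\dots+g_N$. For this payoff $g(0)=1/2$, and every exercise has present value at most one, so $H^N(0)\le N-1/2$. But exercising at $L,2L,\dots,NL$, as long as this is possible, gives
\[
V^N(0)\ge N(1-\bar\mu(L))^{N-1}\ge N-N^2\delta^2=N-1/4.
\]
Thus $0\notin S^N$, a contradiction.
\end{proof}

\section{Closed-form solutions for L\'evy processes and arbitrary refraction periods}\label{sec:levy}

Theorem \ref{thm:class} concerns reductions that keep the payoff. For L\'evy processes we can treat all $N$ and all $\mu$ by changing it.

Let $X$ be a real L\'evy process. Let $\overline X$ and $\underline X$ be its supremum and infimum, under $\Pb_0$, up to an independent $\Exp(r)$ time $\mathbf e$. Put $\Phi f(x)=\E f(x+\overline X)$. We assume the following.
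\begin{itemize}
\item[\textbf{(H)}] $g=(\Phi h)^+$, where $h:\R\to\R$ is continuous, strictly increasing and takes both signs, and $M\Phi h^+$ is finite.
\end{itemize}
Representations by an expected supremum are a standard tool for single stopping \cite{Mo,CST}. Long and Zhang \cite{LZ} showed that they persist along the recursion, and Step 3 below follows their idea. Step 1 is a Wiener--Hopf argument of the kind developed in \cite{BoL}.

Let $(\xi_n)$ be a random walk started at zero with step distribution
\[
\Pb(\xi_1\in dy)=q^{-1}\int e^{-rt}\Pb_0(X_t\in dy)\,\mu(dt),
\]
so that $Qf(x)=q\E f(x+\xi_1)$. Let $\kappa$ be geometric with $\Pb(\kappa\ge n)=q^n$, and take $(\xi_n)$, $\kappa$ and $\overline X$ independent. Put $\overline\xi=\max_{0\le n\le\kappa}\xi_n$ and $\underline\xi=\min_{0\le n\le\kappa}\xi_n$.

The Wiener--Hopf factorization \cite[Chapter XVIII]{Fe} states that $\xi_\kappa-\underline\xi$ is independent of $\underline\xi$ and has the law of $\overline\xi$. By Spitzer's identity, $\overline\xi$ and $\underline\xi$ are compound Poisson variables whose L\'evy measures are the restrictions of
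\begin{equation}\label{eq:spitzer}
\sum_{n\ge1}\frac{q^n}{n}\Pb(\xi_n\in dy)
\end{equation}
to $(0,\infty)$ and $(-\infty,0)$, respectively.

\begin{theorem}\label{thm:levy}
Assume \textbf{(H)}, and let $\mu$ be arbitrary. For every $1\le N\le\infty$ we have $V^N=\Phi u_N$, where $u_N$ is the value of the single stopping problem
\begin{equation}\label{eq:walk}
u_N(x)=\sup_{\nu\le N}\E\sum_{0\le n<\nu}q^nh(x+\xi_n)
\end{equation}
over the stopping times $\nu$ of the walk. The zero set of $u_N$ is a half-line $(-\infty,x_N]$, we have $x_N\downarrow x_\infty$, and an optimal strategy is
\[
\tau_i=\inf\{t\ge\tau_{i-1}+U_{i-1}:X_t\ge x_{N-i+1}\}.
\]
Moreover, $x_\infty$ is the unique zero of $k(x)=\E h(x+\overline\xi)$, and
\begin{equation}\label{eq:explicit}
V^\infty(x)=\frac1{1-q}\,\E\,k^+(x+\overline X+\underline\xi).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a stationary solution.} We have $h\le k\le Mh^+\le M\Phi h^+<\infty$. By dominated convergence, $k$ is continuous and strictly increasing, and it has the same limits at $\pm\infty$ as $h$. Let $a$ be its zero, and put
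\[
u(x)=(1-q)^{-1}\E\,k^+(x+\underline\xi).
\]
For $\nu=\min\{n\ge0:x+\xi_n\le a\}$, the factorization gives
\[
\E\sum_{n<\nu}q^nh(x+\xi_n)=\frac{\E\{h(x+\xi_\kappa);\,x+\underline\xi>a\}}{1-q}=\frac{\E\{k(x+\underline\xi);\,x+\underline\xi>a\}}{1-q}=u(x).
\]
These expectations converge absolutely, since $h(x+\xi_n)\ge h(a)$ for $n<\nu$. It follows that $u\le Mh^+$ and, by the Markov property, that $u=h+Qu$ on $(a,\infty)$.

The function $u$ is continuous, non-decreasing and zero on $(-\infty,a]$. Hence $h_\infty=h+Qu$ is continuous, strictly increasing and zero at $a$. We conclude that $u=h_\infty^+=(h+Qu)^+$.

\emph{Step 2: the problem \eqref{eq:walk}.} For finite $N$, backward induction gives
\[
u_0=0,\qquad u_N=h_N^+,\qquad h_N=h+Qu_{N-1}.
\]
By induction, $u_{N-1}\le u_N\le u$ and $u-u_N\le Q^Nu\le Q^NMh^+$. The last expression tends to zero, so $u_N\uparrow u$. Truncating a stopping time at $N$ shows that $u_N\le u_\infty\le u_N+Q^NMh^+$, and hence $u_\infty=u$.

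Each $h_N$ is continuous and strictly increasing, and $h\le h_N\uparrow h_\infty$. It therefore has a unique zero $x_N$, and $x_N\downarrow a=x_\infty$.

\emph{Step 3: the values.} Let $v\ge0$ be continuous, non-decreasing and zero on $(-\infty,b]$. Then
\[
T_t\Phi v(x)=\E_x\Big\{v\Big(\sup_{t\le s\le\mathbf e}X_s\Big);\,\mathbf e>t\Big\}\uparrow\Phi v(x)\qquad\text{as }t\downarrow0,
\]
so $\Phi v$ is excessive. Let $\tau$ be the first entry time of $X$ into $[b,\infty)$. The variable $v(\sup_{s\le\mathbf e}X_s)$ vanishes on $\{\tau>\mathbf e\}$. On the complementary event, the supremum may be taken over $[\tau,\mathbf e]$. The strong Markov property and the lack of memory of $\mathbf e$ give
\begin{equation}\label{eq:passage}
\Phi v(x)=\E_x\{e^{-r\tau}\Phi v(X_\tau)\}.
\end{equation}

Suppose that $V^{N-1}=\Phi u_{N-1}$. The convolution operators $\Phi$ and $Q$ commute, so $H^N=\max\{\Phi h_N,QV^{N-1}\}$. The excessive function $\Phi u_N$ dominates $\Phi h_N$, and it dominates $V^{N-1}\ge QV^{N-1}$. Thus $V^N\le\Phi u_N$ by Lemma \ref{lem:dpp}. On $[x_N,\infty)$ we have $\Phi u_N=\Phi h_N\le H^N$, so \eqref{eq:passage} gives the reverse inequality. This proves $V^N=\Phi u_N$ for finite $N$. Letting $N\to\infty$ gives $V^\infty=\Phi u$, which is \eqref{eq:explicit}.

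\emph{Step 4: optimality.} For every $n\le\infty$ we have $V^n=\Phi h+QV^{n-1}\le g+QV^{n-1}$ on $[x_n,\infty)$. Apply this inequality and \eqref{eq:passage} alternately along the stated strategy. For finite $j\le N$, this gives
\[
V^N(x)\le\E_x\sum_{i=1}^je^{-r\tau_i}g(X_{\tau_i})+\E_x\{e^{-r(\tau_j+U_j)}V^{N-j}(X_{\tau_j+U_j})\}.
\]
For finite $N$, take $j=N$. For $N=\infty$, note that $\tau_j+U_j\ge U_1+\dots+U_j$. The last term is then at most $Q^jV^\infty(x)\le Q^jM\Phi h^+(x)$, which tends to zero.
\end{proof}

\section{An illustration: perpetual swing options}\label{sec:swing}

Let the price be $e^X$ for a L\'evy process $X$, and let $K>0$ be the strike. Denote by $b_N$ the optimal price threshold when $N$ rights remain.

\subsection{The threshold for infinitely many rights}
Consider the call $g(x)=(e^x-K)^+$, and assume that $\E_0e^{X_1}<e^r$. By \cite{Mo}, $b_1=K\E e^{\overline X}<\infty$. Put
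\[
h(x)=K(e^x/b_1-1),\qquad\theta=q\E e^{\xi_1}=\E_0e^{-rU+X_U}<1.
\]
Then $\Phi h(x)=e^x-K$ and $M\Phi h^+(x)\le e^x/(1-\theta)$, so \textbf{(H)} holds. Theorem \ref{thm:levy} gives $b_\infty=b_1/\E e^{\overline\xi}$ and
\[
V^\infty(x)=\frac K{1-q}\,\E\big(e^{x+\overline X+\underline\xi}/b_\infty-1\big)^+.
\]
Let $c(t)=e^{-rt}\E_0(e^{X_t}-1)^+$ be the value of the European call with unit spot and strike. By \eqref{eq:spitzer},
\begin{equation}\label{eq:call}
b_\infty=b_1\exp\Big(-\sum_{n\ge1}\frac1n\,\E\,c(U_1+\dots+U_n)\Big).
\end{equation}

For the put $g(x)=(K-e^x)^+$, apply Theorem \ref{thm:levy} to $-X$, with $b_1=K\E e^{\underline X}$ and $h(y)=K(1-e^{-y}/b_1)$. No moment condition is needed, because $h\le K$. It is optimal to exercise when the price is at or below
\begin{equation}\label{eq:put}
b_\infty=b_1\exp\Big(\sum_{n\ge1}\frac1n\,\E\,p(U_1+\dots+U_n)\Big),\qquad p(t)=e^{-rt}\E_0(1-e^{X_t})^+.
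\end{equation}
In particular, consider the perpetual swing put of \cite{CT} in the Black--Scholes model, with volatility $\sigma$ and deterministic refraction period $\delta$. Its thresholds increase to
\[
b_\infty=\frac{2rK}{2r+\sigma^2}\exp\Big(\sum_{n\ge1}\frac{p(n\delta)}n\Big).
\]

\subsection{The rate of convergence}
We return to the call. Let $\tilde\Pb$ be the law of the random walk with step distribution $(q/\theta)e^y\Pb(\xi_1\in dy)$.

\begin{proposition}\label{prop:rate}
Suppose that $\xi_1$ has no atoms and that $\E\{\xi_1e^{\xi_1}\}\in(0,\infty]$. Then
\[
\lim_{N\to\infty}\theta^{-N}\log\frac{b_N}{b_\infty}=\exp\Big(-\sum_{n\ge1}\frac{1-\theta^n}{n}\,\tilde\Pb(\xi_n<0)\Big)>0.
\]
\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:levy}, so that $x_N=\log b_N$, $a=\log b_\infty$ and
\begin{equation}\label{eq:ucall}
u(y)=\frac K{1-q}\,\E\big(e^{y-a+\underline\xi}-1\big)^+.
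\end{equation}
Put $d_n=h_\infty-h_n=Q(u-u_{n-1})$. Since $u-u_n=h_\infty^+-h_n^+$, we have
\[
\one_{(x_n,\infty)}d_n\le u-u_n\le\one_{(a,\infty)}d_n.
\]
Iterating from $d_1=Qu$ and changing measure, we obtain
\begin{equation}\label{eq:sandwich}
\tilde\E\{e^{-\xi_N}u(x_N+\xi_N);A_N\}\le\theta^{-N}d_N(x_N)\le\tilde\E\{e^{-\xi_N}u(x_N+\xi_N);B_N\},
\end{equation}
where
\[
A_N=\{x_N+\xi_n>x_{N-n}\text{ for }1\le n<N\}\subseteq B_N=\{x_N+\xi_n>a\text{ for }1\le n<N\}.
\]

Under $\tilde\Pb$ the walk tends to $+\infty$. Let $A=\{\xi_n>0\text{ for all }n\ge1\}$. On $A$, we have $\xi_n>x_1-a$ for all but finitely many $n$, while $x_{N-n}-x_N\to0$ for each fixed $n$. Thus $A_N$ occurs for all large $N$. Off $A$, some $\xi_n$ is almost surely strictly negative, so $B_N$ fails for all large $N$.

By \eqref{eq:ucall}, $e^{a-y}u(y)$ is bounded and tends to $K(1-q)^{-1}\E e^{\underline\xi}$ as $y\to\infty$. Dominated convergence in \eqref{eq:sandwich} gives
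\[
\theta^{-N}d_N(x_N)\to\frac K{1-q}\,\tilde\Pb(A)\,\E e^{\underline\xi}.
\]
On the other hand, $d_N(x_N)=h_\infty(x_N)=u(x_N)$. By \eqref{eq:ucall}, the right derivative of $u$ at $a$ is $K(1-q)^{-1}\Pb(\underline\xi=0)>0$. Hence
\[
\theta^{-N}(x_N-a)\to\tilde\Pb(A)\,\frac{\E e^{\underline\xi}}{\Pb(\underline\xi=0)}.
\]
By \eqref{eq:spitzer}, the quotient equals $\exp\sum_n\theta^n\tilde\Pb(\xi_n<0)/n$. For a walk tending to $+\infty$, Sparre Andersen's formula \cite[Section XII.7]{Fe} gives $\tilde\Pb(A)=\exp(-\sum_n\tilde\Pb(\xi_n\le0)/n)>0$. Since $\xi_n$ has no atoms, the claim follows.
\end{proof}

For a geometric Brownian motion with volatility $\sigma$ and drift $\gamma\in(-\sigma^2/2,r)$, Proposition \ref{prop:rate} applies to every refraction law, with $\theta=\E e^{-(r-\gamma)U}$. This includes the example in \cite[Section 7]{CL}, where convergence of the thresholds was observed numerically. In that example $\theta=\lambda/(\lambda+r-\gamma)$.

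\end{document}
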